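\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\tf}{\mathtt F}
\newcommand{\Fa}{\mathtt F^{\mathrm a}}
\newcommand{\Za}{Z^{\mathrm a}}
\newcommand{\hca}{h_c^{\mathrm a}}
\newcommand{\K}{\mathrm K}

\title[Annealed pinning model in correlated Gaussian environment]
{A short proof of the annealed critical behavior for the pinning model in
correlated Gaussian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the pinning model in a Gaussian environment whose correlations decay
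like $k^{-a}$. Berger and, independently, Poisat proved that for $a>2$ the
annealed and homogeneous models have the same critical exponent. We give a short
elementary proof of Berger's two-sided bound on the annealed free energy. It
applies at all temperatures and at any distance from the critical point, and it
has an explicit constant. The method is to fix the number of contacts instead of
the length of the polymer, and to vary one inter-arrival time at a time. As a
by-product, the annealed exponent cannot exceed the homogeneous one when the
correlations are non-increasing and summable.
\end{abstract}

\maketitle

\section{Introduction}

The Harris criterion \cite{Harris74}, extended to correlated disorder by Weinrib
and Halperin \cite{WH}, predicts when a weak disorder changes the critical
exponents of a system. For pinning models, the usual way to test it is to compare
the disordered system with its annealed version, see \cite{Gbook}. If the
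environment is IID, annealing only shifts a parameter of the homogeneous model.
If it is correlated, annealing makes the contact points interact, and the
critical behavior of the annealed model has to be determined first. This is the
problem addressed here.

\subsection{The disordered pinning model}

Let $T_1,T_2,\ldots$ be IID random variables with values in $\N=\{1,2,\ldots\}$,
defined under a probability $\bP$, with
\begin{equation}\label{eq:K}
 \K(n):=\bP(T_1=n)=\varphi(n)\,n^{-(1+\alpha)}>0,\qquad n\in\N,
\end{equation}
where $\alpha\ge0$ and $\varphi$ is slowly varying. The contact points of the
polymer are the times $\tau_m:=T_1+\cdots+T_m$, and $\delta_n$ is the indicator
of the event that $n$ is one of them. We call the $T_i$ the \emph{gaps}. For an
environment $\omega=(\omega_n)_{n\in\N}$, $\beta\ge0$ and $h\in\R$, the
partition function is
\[
 Z_{N,h}^{\omega,\beta}
 :=\bE\Big[\exp\Big(\sum_{n=1}^N(h+\beta\omega_n)\delta_n\Big)\delta_N\Big].
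\]

\subsection{The homogeneous model}

Set
\[
 \psi(\lambda):=-\log\bE\big[e^{-\lambda T_1}\big],\qquad\lambda\ge0 .
\]
This is a continuous, strictly increasing bijection of $[0,\infty)$ onto itself.
The free energy $\tf(u):=\lim_N\frac1N\log Z_{N,u}^{\omega,0}$ of the model
without disorder is
\begin{equation}\label{eq:pure}
 \tf(u)=0\quad\text{for }u\le0,\qquad \tf(u)=\psi^{-1}(u)\quad\text{for }u>0 .
\end{equation}
It vanishes at $0$ with exponent $\nu^{\rm pur}=\max(1,1/\alpha)$, up to a slowly
varying factor. For these classical facts see \cite[Chapters 1 and 2]{Gbook}.

\subsection{The correlated Gaussian environment}

From now on $\omega$ is a centered stationary Gaussian sequence with unit
variance, independent of the gaps, and $\rho_k:=\bbE[\omega_n\omega_{n+k}]$.
The case considered in \cite{Berger} is $\rho_k\sim c_0k^{-a}$ with $c_0,a>0$.
Averaging over $\omega$ gives the annealed partition function
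\begin{equation}\label{eq:Za}
 \Za_{N,h}:=\bbE Z_{N,h}^{\omega,\beta}
 =\bE\Big[\exp\Big(\big(h+\tfrac{\beta^2}2\big)\sum_{n=1}^N\delta_n
 +\beta^2\!\!\sum_{1\le x<y\le N}\!\!\rho_{y-x}\delta_x\delta_y\Big)\delta_N\Big].
\end{equation}
The annealed free energy and critical point are
\[
 \Fa(\beta,h):=\lim_{N\to\infty}\frac1N\log\Za_{N,h},\qquad
 \hca(\beta):=\sup\{h:\ \Fa(\beta,h)=0\}.
\]
The existence of the limit is checked in Section~\ref{sec:prelim}. We write
$\nu^{\rm a}$ for the exponent with which $\Fa$ vanishes at $\hca(\beta)$.

\subsection{Comparison with earlier work}

Berger \cite[Section 2.1]{Berger} proved that if $a>2$, then there are
$\beta_0,c_1>0$ such that
\begin{equation}\label{eq:berger}
 \tf(c_1^{-1}u)\le\Fa(\beta,\hca(\beta)+u)\le\tf(c_1u)
 \qquad\text{for all }\beta\le\beta_0,\ u\le c_1^{-1}.
\end{equation}
This is the theorem that we reprove. (The results of \cite{Berger} on the
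quenched model are independent of it, and we do not discuss them.) Its
hierarchical counterpart is due to Berger and Toninelli \cite[Theorem 3.1]{BT}.

We know of two earlier proofs that $\nu^{\rm a}=\nu^{\rm pur}$. The one in
\cite{Berger} expands the partition function around the critical point, and then
needs two-sided estimates on the Laplace transform of $\Za_{N,\hca}$. These come
from quasi-renewal inequalities, a Tauberian theorem, inductions over scales and
a coarse-graining criterion adapted from \cite{GLT}, with different arguments
for $\alpha<1$ and $\alpha>1$. Poisat \cite[Theorem 2.1]{Poisat} treats all
$\beta$ and all $\alpha>0$, assuming $\sum_kk|\rho_k|<\infty$. He introduces a
transfer operator on infinite sequences of gaps, applies Sarig's
Ruelle--Perron--Frobenius theorem for countable Markov shifts \cite{Sarig}, and
works with the resulting eigenfunctions.

We take one idea from each of these papers. The bound \eqref{eq:cross} on the
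interaction across a point is the starting observation of
\cite[Section 3.1]{Berger}. Viewing the model as a weight on sequences of gaps,
and describing $\hca$ by the associated pressure, is the approach of
\cite{Poisat}, which is the closest to ours. In that language, \eqref{eq:cross}
is a bounded distortion estimate of the kind familiar in thermodynamic formalism
\cite{Bowen}. Our contribution is to apply it to a single gap, in the
logarithmic derivative of a finite-volume Laplace transform. This gives a
differential inequality whose integral is the desired comparison. No operator,
infinite-volume measure or estimate of $\Za_{N,\hca}$ is needed, and all values
of $\alpha$ are handled together.

\medskip
The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:annealed}.

\section{Main results}\label{sec:results}

\subsection{The annealed critical behavior}

\begin{theorem}\label{thm:main}
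Assume that $R:=\sum_{k\ge1}k|\rho_k|<\infty$. Then for every $\beta\ge0$ the
critical point $\hca(\beta)$ is finite, and for every $u\in\R$
\begin{equation}\label{eq:main}
 \tf\big(e^{-\beta^2R}u\big)\le\Fa(\beta,\hca(\beta)+u)
 \le\tf\big(e^{\beta^2R}u\big).
\end{equation}
\end{theorem}

The assumption holds when $a>2$. Since $\tf$ is non-decreasing and vanishes on
$(-\infty,0]$, we obtain \eqref{eq:berger} for any choice of $\beta_0$, with
$c_1=e^{\beta_0^2R}$ and with no restriction on $u$. The constant in
\eqref{eq:main} does not depend on $\K$. It tends to $1$ as $\beta\to0$, as does
the one found in \cite{BT} for the hierarchical model.

\subsection{The case of non-increasing correlations}

The same method gives information for $1<a\le2$, if the correlations are
monotone. The next statement is not used in the proof of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:mono}
Assume that $(\rho_k)_{k\ge1}$ is non-negative, non-increasing and summable.
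Then for every $\beta\ge0$ the critical point $\hca(\beta)$ is finite, and for
every $u\ge0$
\[
 \tf(u)\le\Fa(\beta,\hca(\beta)+u)\le u .
\]
\end{proposition}

Thus $\nu^{\rm a}\le\nu^{\rm pur}$ whenever $\nu^{\rm a}$ exists, and
$\nu^{\rm a}=\nu^{\rm pur}=1$ if $\alpha\ge1$. By analogy with the hierarchical
model, it was suggested in \cite[Figure 1]{Berger} that
$\nu^{\rm a}>\nu^{\rm pur}$ when $a>1$ and $a\nu^{\rm pur}<2$.
Proposition~\ref{prop:mono} shows that this fails for the standard example
$\rho_k=(1+k)^{-a}$. It does not determine $\nu^{\rm a}$ when $\alpha<1$ and
$a\le2$.

\section{The annealed model}\label{sec:annealed}

We fix $\beta\ge0$. Section~\ref{sec:prelim} is valid under the assumptions of
either result.

\subsection{Preliminary observations}\label{sec:prelim}

Let $X,Y$ be finite sets of integers, with $X$ entirely to the left of $Y$. For
each $k\geq1$, at most $k$ pairs $(x,y)\in X\times Y$ satisfy $y-x=k$. Hence
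\begin{equation}\label{eq:cross}
 -R^-\le\sum_{x\in X,\,y\in Y}\rho_{y-x}\le R^+,\qquad
 \text{where }R^\pm:=\sum_{k\ge1}k\max(\pm\rho_k,0).
\end{equation}
Note that $R^++R^-=R$, and that $R^-$ is finite under either assumption.

Imposing a contact at $N$ and using \eqref{eq:cross} gives
$\Za_{N+M,h}\ge e^{-\beta^2R^-}\Za_{N,h}\Za_{M,h}$. So
$\log\Za_{N,h}-\beta^2R^-$ is superadditive, and $\Fa(\beta,h)$ exists by
Fekete's lemma. It is finite because the exponent in \eqref{eq:Za} is $O(N)$,
and non-negative because $\Za_{N,h}\ge e^{h+\beta^2/2}\K(N)$.

We now sort the trajectories by their number $m$ of contacts. For $m\ge1$ and
$\lambda\ge0$, let
\[
 V_m:=\frac{\beta^2}2m+\beta^2\!\!\sum_{1\le i<j\le m}\!\!\rho_{\tau_j-\tau_i},
 \qquad A_m(\lambda):=\bE\big[e^{V_m-\lambda\tau_m}\big].
\]
On the event $\{\tau_m=N\}$ the exponent in \eqref{eq:Za} equals $hm+V_m$.
Since all terms are non-negative,
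\begin{equation}\label{eq:gen}
 \sum_{N\ge1}e^{-\lambda N}\Za_{N,h}=\sum_{m\ge1}e^{hm}A_m(\lambda).
\end{equation}
The left-hand side converges for $\lambda>\Fa(\beta,h)$ and diverges for
$\lambda<\Fa(\beta,h)$. Finally, $|V_m|\le m\beta^2(\frac12+\sum_k|\rho_k|)$, so
the number
\begin{equation}\label{eq:hstar}
 h_*:=-\limsup_{m\to\infty}\frac1m\log A_m(0)
\end{equation}
is finite. It will turn out to be the critical point.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $C:=e^{\beta^2R}$. For $\beta=0$ one has
$A_m(\lambda)=e^{-m\psi(\lambda)}$. The only estimate we need is that this
remains true for $A_m(\lambda)/A_m(0)$, up to a factor $C$ in the exponent.

\begin{proposition}\label{prop:key}
If $R<\infty$, then for all $m\ge1$ and $\lambda>0$,
\[
 e^{-Cm\psi(\lambda)}\le\frac{A_m(\lambda)}{A_m(0)}\le e^{-m\psi(\lambda)/C}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} given Proposition \ref{prop:key}]
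Let $h=h_*+u$. By the proposition and \eqref{eq:hstar}, for every $\lambda>0$,
\[
 u-C\psi(\lambda)\le\limsup_{m\to\infty}\frac1m\log\big(e^{hm}A_m(\lambda)\big)
 \le u-\psi(\lambda)/C .
\]
We apply the root test to the right-hand side of \eqref{eq:gen}, recalling
\eqref{eq:pure}.
\begin{itemize}
\item If $\lambda>\tf(Cu)$, then $\psi(\lambda)>Cu$. The series converges, so
$\Fa(\beta,h)\le\lambda$.
\item If $0<\lambda<\tf(u/C)$, then $\psi(\lambda)<u/C$. The series diverges, so
$\Fa(\beta,h)\ge\lambda$.
\end{itemize}
Together with $\Fa\ge0$, this gives
$\tf(u/C)\le\Fa(\beta,h_*+u)\le\tf(Cu)$ for all $u\in\R$. Both bounds are zero
for $u\le0$ and positive for $u>0$. Hence $h_*=\hca(\beta)$, and
\eqref{eq:main} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Fix $\lambda>0$ and $i\in\{1,\ldots,m\}$, and write
\[
 e^{V_m-\lambda\tau_m}=We^{-\lambda T_i},\qquad
 W:=\exp\Big(V_m-\lambda\sum_{j\le m,\ j\ne i}T_j\Big).
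\]
Let us vary $T_i$ and keep the other gaps fixed. The set
$X=\{\tau_1,\ldots,\tau_{i-1}\}$ does not move, and
$Y=\{\tau_i,\ldots,\tau_m\}$ is translated rigidly. So the only part of $\log W$
that changes is $\beta^2\sum_{x\in X,y\in Y}\rho_{y-x}$, which by
\eqref{eq:cross} stays in an interval of length $\beta^2R$. Therefore, if $G$ is
the infimum of $W$ over the values of $T_i$,
\[
 0<G\le W\le CG .
\]
The variable $G$ is a bounded function of the other gaps, so it is independent
of $T_i$. Consequently, for $p=0$ and $p=1$,
\[
 \bE[G]\,\bE\big[T_i^pe^{-\lambda T_i}\big]
 \le\bE\big[T_i^pe^{V_m-\lambda\tau_m}\big]
 \le C\,\bE[G]\,\bE\big[T_i^pe^{-\lambda T_i}\big].
\]
We divide the bounds for $p=1$ by those for $p=0$. As
$\psi'(\lambda)=\bE[T_ie^{-\lambda T_i}]/\bE[e^{-\lambda T_i}]$, we get
\begin{equation}\label{eq:onegap}
 C^{-1}\psi'(\lambda)\le
 \frac{\bE\big[T_ie^{V_m-\lambda\tau_m}\big]}{A_m(\lambda)}
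 \le C\psi'(\lambda).
\end{equation}
Since $\tau_m=T_1+\cdots+T_m$, summing over $i$ yields
\[
 C^{-1}m\,\psi'(\lambda)\le-\frac{d}{d\lambda}\log A_m(\lambda)
 \le Cm\,\psi'(\lambda).
\]
Here $A_m$ and $\psi$ are continuous on $[0,\infty)$ and can be differentiated
under the expectation on $(0,\infty)$, by dominated convergence ($V_m$ is
bounded). Integrating from $0$ to $\lambda$, with $\psi(0)=0$, gives the
result.\qed

\begin{rem}
The form \eqref{eq:K} of $\K$ was used only through
$\frac1N\log\K(N)\to0$. Also, the proofs use \eqref{eq:pure} only as a
definition of $\tf$, so the case $\beta=0$ reproves that classical formula.
\end{rem}

\subsection{Proof of Proposition \ref{prop:mono}}

We use the correlation inequality of T.~E.~Harris \cite{Harris60}, in the form
given by \cite[Theorem 2.1]{EPW}: if $f$ and $g$ are bounded functions of
finitely many independent real random variables, both non-increasing in each
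variable, then $\bE[fg]\ge\bE[f]\,\bE[g]$.

Lengthening a gap cannot decrease any distance $\tau_j-\tau_i$. As
$(\rho_k)_{k\ge1}$ is non-increasing, the inequality applies to $f=e^{V_m}$ and
$g=e^{-\lambda\tau_m}$. Using also $\tau_m\ge m$, we find
\[
 e^{-m\psi(\lambda)}\le\frac{A_m(\lambda)}{A_m(0)}\le e^{-m\lambda}.
\]
So for $h=h_*+u$ and $\lambda>0$, the series \eqref{eq:gen} diverges if
$\psi(\lambda)<u$ and converges if $\lambda>u$. As in Section~\ref{sec:proof},
it follows that $\tf(u)\le\Fa(\beta,h_*+u)\le\max(u,0)$ for all $u\in\R$, and
hence that $h_*=\hca(\beta)$.\qed

\end{document}
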